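\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\RP}{\mathcal{R}}
\newcommand{\BG}{\mathcal{B}G}
\newcommand{\Tor}{G\text{-}\mathrm{Tor}}
\newcommand{\Bun}{\mathfrak{Bun}}
\newcommand{\Funct}{\mathrm{Funct}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dd}{\mathrm{d}}

\title{Measurable Parallel Transport is Smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the smoothness axiom from the functorial description of connections. Let $G$ be any Lie group. We prove that a functor from the groupoid of rough paths in a manifold to $G$-torsors, whose holonomy is merely Borel measurable, is the parallel transport of a smooth principal bundle with a smooth connection. Paths of roughness less than $q$ yield exactly the connections that are H\"older continuous of every order below $q-1$. For rectifiable paths measurability is not enough, and we prove that the continuous functors are exactly the continuous connections. All these correspondences are equivalences of categories.
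\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A connection on a principal $G$-bundle assigns to every path in the base manifold $M$ an isomorphism between two fibres, compatibly with concatenation. It is an old idea, going back to Kobayashi \cite{Kob}, to turn this into the definition of a connection. The difficulty is that most such assignments come from no connection at all, so that a further axiom is needed.

In the known solutions this axiom is differentiability. Barrett \cite{Bar} and Caetano and Picken \cite{CP} require the holonomy to depend smoothly on smooth families of loops. Schreiber and Waldorf \cite{SW} consider functors
\[
F:\mathcal{P}_1(M)\to\Tor
\]
on the groupoid of smooth paths modulo thin homotopy, and show that those with smooth Wilson lines form a category equivalent to that of bundles with connection. The extensions to stacks \cite{CLW} and to field theories \cite{BP} also assume smoothness; see \cite{Men} for a survey. In all of them the connection form is found by differentiating $F$.

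One would like to know whether the differential geometry has to be put in by hand. For homomorphisms between Lie groups it does not, since measurable ones are smooth. Schreiber and Waldorf propose a topological variant of their theory and mention paths of bounded variation \cite[Section 7.3]{SW}, but they leave open which geometric objects it describes. At first sight the prospects are poor. The formula
\begin{equation}\label{finsler}
F(\gamma)=\int_0^1\frac{\dot\gamma_1^3}{\dot\gamma_1^2+\dot\gamma_2^2}\,\dd\tau
\end{equation}
defines a real-valued functor on paths in the plane that is continuous in the $C^1$ topology, and it is not the parallel transport of any connection.

\medskip

In this article we show that the analogy with Lie groups does hold, once the functor is defined on enough paths. Lyons \cite{Ly2} identified paths along which every smooth connection has a parallel transport: the rough paths, of any finite roughness $p$. They form a groupoid $\RP^{<\infty}(M)$. We call a functor on it \emph{measurable} if its holonomy is a Borel function on compact families of loops. We assume no continuity, no local triviality and no invariance under thin homotopy, and the fibres are not assumed to form a topological space. Our main result (Theorem \ref{th:meas}) is an equivalence of categories
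\[
\Bun_G^{\infty}(M)\;\cong\;\Funct^{\mathrm{meas}}(\RP^{<\infty}(M),\Tor)
\]
between smooth principal $G$-bundles with smooth connection and measurable functors.

This is one case of an exact duality between the roughness of paths and the regularity of connections. If only paths of roughness $p<q$ are admitted, where $1<q\le\infty$, the theorem reads
\[
\Bun_G^{<q-1}(M)\;\cong\;\Funct^{\mathrm{meas}}(\RP^{<q}(M),\Tor),
\]
with connections of class $C^t$ for all $t<q-1$ on the left. The functor from left to right is given by rough path theory. That it is an equivalence is a converse to that theory: every measurable multiplicative functional of rough paths with values in a Lie group solves, in a suitable gauge, a rough differential equation.

On the groupoid $\RP^1(M)$ of rectifiable paths, \eqref{finsler} shows that measurability is too weak. Here we call a functor \emph{continuous} if its holonomy is continuous under uniform convergence with bounded length. Our second result (Theorem \ref{th:cont}) is an equivalence
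\[
\Bun_G^{0}(M)\;\cong\;\Funct^{\mathrm{cont}}(\RP^1(M),\Tor)
\]
with the category of bundles with continuous connection. It identifies the topological variant asked for in \cite{SW}. We also obtain a purely topological characterization of the transport functors of \cite{SW} on their own groupoid $\mathcal{P}_1(M)$ (Corollary \ref{co:thin}).

\medskip

Since $F$ cannot be differentiated, the connection has to be found in another way. First, we run through infinitely many small loops, each an arbitrary number of times, and use Baire's theorem to see that the holonomy of a small loop is small. Next, we construct a gauge in which $F$ is Lipschitz, by taking the centre of mass of a distance function on the total space. An iteration then improves this gauge until $F$ is given by a continuous 1-form. Finally, iterated commutators of small loops control the curvature of this form, and a Coulomb gauge converts this into regularity.

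Several ingredients have predecessors. For $G=\R$, the local part of Theorem \ref{th:cont} is in essence the one-dimensional case of the representation theorem for charges of De Pauw, Moonens and Pfeffer \cite{DMP}, a descendant of Wolfe's theorem on flat cochains \cite{Whi}. Their proof uses linear duality, which is not available for non-abelian $G$. Problems of this type have no bounded linear solution operator \cite{BB}. The category argument is modelled on Pettis's \cite{Pet}, and infinite concatenations of loops are a standard tool for the Hawaiian earring \cite{Eda}. Our Lipschitz gauge combines Gleason's construction of local sections \cite{Gle} with McShane's extension formula \cite{McS}. The use of Coulomb gauges is due to Uhlenbeck \cite{Uhl}, and Chevyrev \cite{Che} constructed gauges from bounds on holonomies in two dimensions. Teixeira \cite{Tei} constructs holonomy along Lipschitz paths from approximate local data. We know of no earlier result that produces a non-abelian connection from continuity or measurability alone.

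\medskip

The plan of the article is the following. Section \ref{s2} introduces the path groupoids and the two classes of functors. Section \ref{s3} estimates the holonomy of small loops. Section \ref{s4} constructs a continuous connection from these estimates, and Section \ref{s5} improves its regularity. The equivalences are assembled in Section \ref{s6}. Section \ref{s7} gives examples and applications, and Section \ref{s8} lists what remains open. Background material and two technical proofs are in the appendices.

\section{Functors on rough Paths}\label{s2}

Throughout, $M$ is a smooth $n$-manifold and $G$ is a Lie group with Lie algebra $\g$. Both are second countable. We write $\Tor$ for the category of right $G$-torsors, and $\BG$ for the groupoid with one object and automorphism group $G$.

\subsection{The Path Groupoids}

Let $N^k$ be the free nilpotent Lie group of step $k$ over $\R^n$, with its left-invariant Carnot--Carath\'eodory metric. In particular $N^1=\R^n$. A rectifiable path in $\R^n$ lifts to $N^k$ by its iterated integrals. The facts we use about the following notion are listed in Appendix \ref{aA}.

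\begin{definition}
Let $p\ge1$, $k=\lfloor p\rfloor$, and let $U\subset\R^n$ be open. A \emph{$p$-rough path} in $U$ consists of a starting point $x$ and a continuous map $X:[0,1]\to N^k$ with $X_0=1$ and
\[
\|X\|_p:=\sup_{\tau_0<\dots<\tau_m}\Big(\sum_i \mathrm{dist}(X_{\tau_{i-1}},X_{\tau_i})^p\Big)^{1/p}<\infty,
\]
whose projection to $\R^n$, translated by $x$, lies in $U$. It is a \emph{loop} if this projection ends at $x$, and it is \emph{closed} if $X_1=1$. A sequence of $p$-rough paths \emph{$p$-converges} if the starting points converge, the maps converge uniformly, and $\|\cdot\|_p$ stays bounded.
\end{definition}

These are the weakly geometric rough paths of \cite{FV}. For $p<2$ they are ordinary paths of finite $p$-variation, and every loop is closed. For $p=1$ they are the rectifiable paths, and $\|\gamma\|_1$ is the length $\ell(\gamma)$. We write $[x,y]$ for the straight path from $x$ to $y$.

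Smooth maps act on rough paths. A $p$-rough path in $M$ is therefore defined as a continuous path together with compatible $p$-rough paths in all charts, over all subintervals mapped into them.

\begin{definition}
The groupoid $\RP^p(M)$ has the points of $M$ as objects. Its morphisms are $p$-rough paths, up to non-decreasing reparameterization and up to deleting a piece that is followed by its own reverse. Composition is concatenation. For $1<q\le\infty$, we denote by $\RP^{<q}(M)$ the colimit of the groupoids $\RP^p(M)$ with $p<q$.
\end{definition}

A functor on one of these groupoids is thus an assignment on paths that respects concatenation, reversal and reparameterization.

\subsection{Continuous and measurable Functors}

Let $F:\RP^p(M)\to\Tor$ be a functor. A \emph{gauge} over $U\subset M$ is an arbitrary choice of elements $e_x\in F(x)$ for $x\in U$. It turns $F|_U$ into a functor to $\BG$, again called $F$, by $F(X)e_x=e_y\cdot F(X)$ for $X:x\to y$. Changing the gauge by a map $g:U\to G$ replaces this functor by
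\[
F^g(X)=g(y)\,F(X)\,g(x)^{-1}.
\]
For a loop $X$ at $x$ we call $F(X)\in G$ its holonomy. It depends on $e_x$ only up to conjugation.

On a coordinate ball centred at $x_0$, the \emph{radial gauge at $x_0$} is $e_x:=F([x_0,x])e_{x_0}$. In this gauge, $F(X)$ is the holonomy of the loop $[y,x_0]\circ X\circ[x_0,x]$.

\begin{definition}\label{d:meas}
A functor $F:\RP^p(M)\to\Tor$ is called
\begin{enumerate}
\item \emph{continuous}, if in every chart the holonomy of loops at any fixed point is continuous under $p$-convergence;
\item \emph{measurable}, if the map $\kappa\mapsto F(X^\kappa)\in G$ is Borel whenever $(X^\kappa)_{\kappa\in K}$ is a family of loops at a fixed point in a chart, indexed by a compact metric space $K$, that is continuous for uniform convergence and has $\sup_\kappa\|X^\kappa\|_p<\infty$.
\end{enumerate}
A functor on $\RP^{<q}(M)$ is measurable if its restriction to each $\RP^p(M)$ with $p<q$ is.
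\end{definition}

With all natural transformations as morphisms, we get categories $\Funct^{\mathrm{cont}}$ and $\Funct^{\mathrm{meas}}$. Instead of Borel measurability, our proofs only use the Baire property.

We fix a Euclidean norm on $\g$ and write $|g|\in[0,\infty]$ for the distance from $1$ to $g$ in the associated left-invariant metric. Then
\[
|gh|\le|g|+|h|,\qquad |g^{-1}|=|g|,\qquad |ugu^{-1}|\le\|\Ad_u\|\,|g|.
\]
By Ado's theorem, a neighbourhood of $1\in G$ can be identified with a submanifold of a matrix algebra, compatibly with products. We use matrix notation for elements near $1$. There $|g|$ is comparable to the matrix norm of $g-1$.

\subsection{Connections of low Regularity}

For a continuous 1-form $A$ on $U\subset\R^n$ with values in $\g$ and a rectifiable path $\gamma$, let $F_A(\gamma)$ be the final value of the solution of
\[
\dd u=A(\dd\gamma)\,u,\qquad u(0)=1 .
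\]
So $A$ is the negative of a local connection form. For $g$ of class $C^1$ we have $F_A^g=F_{A^g}$, where $A^g:=\Ad_gA+\dd g\,g^{-1}$.

We say that a map is of class $C^{<s}$ if it is locally of H\"older class $C^t$ for every $t<s$. Let $\Bun_G^0(M)$ be the category of principal $G$-bundles of class $C^1$ with a connection whose local forms are continuous. Let $\Bun_G^{<s}(M)$ be the category of bundles of class $C^{<s+1}$ with local forms of class $C^{<s}$. Morphisms are the connection-preserving bundle isomorphisms over $M$ of the same class as the bundles. For $s=\infty$ this is the usual category $\Bun_G^\infty(M)$.

If $A$ is of class $C^t$ with $t>p-1$, then $F_A$ extends to a continuous functor on $\RP^p(U)$, by (R3) in Appendix \ref{aA}. If $A$ is only continuous, then $F_A$ is continuous on $\RP^1(U)$. Indeed, we can approximate $A$ locally uniformly by smooth forms, and by Gronwall's inequality the error is uniformly small on paths of bounded length in a compact set. Hence parallel transport defines functors
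\begin{align}
\Bun_G^0(M)&\to\Funct^{\mathrm{cont}}(\RP^1(M),\Tor),\label{tra0}\\
\Bun_G^{<q-1}(M)&\to\Funct^{\mathrm{meas}}(\RP^{<q}(M),\Tor).\label{traq}
\end{align}

\begin{lemma}\label{l:gauge}
Let $A$ and $A'$ be of class $C^t$ with $t\ge0$, and let $g$ be any map with $F_{A'}=F_A^g$ on straight paths. Then $g$ is of class $C^{t+1}$, and $A'=A^g$.
\end{lemma}

\begin{proof}
Locally $g(y)=F_{A'}([x,y])\,g(x)\,F_A([x,y])^{-1}$. So $g$ is continuous, and it has directional derivatives given by $\dd g\,g^{-1}=A'-\Ad_gA$. These are continuous, so $g$ is $C^1$. The same equation raises the regularity of $g$ step by step to $C^{t+1}$.
\end{proof}

\section{Holonomy around small Loops}\label{s3}

In this section we work in a coordinate ball centred at $x_0$, and $F$ is written in the radial gauge at $x_0$. Our aim is the following estimate.

\begin{definition}
We say that $F$ satisfies $(L_p)$ at $x_0$ if there are $C,\delta>0$ such that
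\[
|F(X)|\le C\,\|X\|_p^p
\]
for all closed $p$-rough paths $X$ with $\|X\|_p\le\delta$ that start within distance $\delta$ of $x_0$.
\end{definition}

\subsection{Powers of Loops}

\begin{lemma}\label{l:nss}
There are a relatively compact neighbourhood $V$ of $1\in G$ and a constant $C$ such that $g,g^2,\dots,g^J\in V$ implies $|g|\le C|g^J|/J$.
\end{lemma}

\begin{proof}
Let $V=\exp B$, where $B\subset\g$ is a ball so small that $\exp$ is injective on $2B$ and $|\exp\xi|$ is comparable to $|\xi|$ on $B$. Write $g=\exp\xi$ with $\xi\in B$. If $m<J$ and $m\xi\in B$, then $(m+1)\xi$ lies in $2B$ and has its exponential in $V$, so it lies in $B$. Hence $J\xi\in B$.
\end{proof}

For a closed $p$-rough path $X$ starting at $x$, and $m\ge0$, consider
\[
L(X,m):=[x,x_0]\circ X^m\circ[x_0,x],
\]
where each of the three parts takes a third of the time. This is a closed path at $x_0$ with holonomy $F(X)^m$. An increment of $X^m$ that involves more than one copy of $X$ is at most the sum of two increments within single copies, because $X^m$ returns to $1\in N^k$ after each copy. Thus $\|X^m\|_p^p\le2^{p-1}m\|X\|_p^p$, and
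\begin{equation}\label{lasso}
\|L(X,m)\|_p\le2|x-x_0|+2\,m^{1/p}\|X\|_p .
\end{equation}

\begin{proposition}\label{p:cont}
Let $F$ be continuous on $\RP^p(M)$, and let $D$ be a smaller closed ball around $x_0$. For every $\varepsilon>0$ there is $\delta>0$ such that $|F(X)|\le\varepsilon\|X\|_p^p$ for all closed $X$ starting in $D$ with $\|X\|_p\le\delta$. In particular, $(L_p)$ holds.
\end{proposition}

\begin{proof}
Otherwise there are closed paths $X^j$, starting at points $x_j$ that converge to some $x\in D$, with $r_j:=\|X^j\|_p\to0$ and $|F(X^j)|>\varepsilon r_j^p$. Put $J_j:=\lfloor r_j^{-p}\rfloor$. For any choice of $m_j\le J_j$, the loops $L(X^j,m_j)$ $p$-converge by \eqref{lasso} to $[x,x_0]\circ\mathrm{id}_x\circ[x_0,x]$, which has trivial holonomy. So $\max_{m\le J_j}|F(X^j)^m|\to0$. Lemma \ref{l:nss} gives $|F(X^j)|=o(r_j^p)$, a contradiction.
\end{proof}

\subsection{Measurable Functors}

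\begin{proposition}\label{p:meas}
A measurable functor on $\RP^p(M)$ satisfies $(L_p)$ at every point, in every chart.
\end{proposition}

\begin{proof}
Suppose $(L_p)$ fails at $x_0$. Then there are closed paths $X^j$, starting at points $x_j$, such that $r_j:=\|X^j\|_p$ and $g_j:=F(X^j)$ satisfy
\[
|x_j-x_0|\le2^{-j},\qquad 0<r_j\le2^{-j},\qquad |g_j|>j\,2^{jp}r_j^p .
\]
Put $J_j:=\lfloor2^{-jp}r_j^{-p}\rfloor\ge1$. By \eqref{lasso},
\begin{equation}\label{bad}
J_j|g_j|\to\infty\qquad\text{and}\qquad \|L(X^j,m)\|_p\le4\cdot2^{-j}\quad\text{for }0\le m\le J_j .
\end{equation}
After omitting finitely many $j$ and renumbering, all these loops lie in the coordinate ball.

Let $K:=\prod_{j\ge1}\{0,\dots,J_j\}$. For $m=(m_j)\in K$, let $\Gamma(m)$ be the path that runs through $L(X^j,m_j)$ during the time interval $[1-2^{1-j},1-2^{-j}]$, for $j=1,2,\dots$. By \eqref{bad}, it is a closed $p$-rough path with $\|\Gamma(m)\|_p\le4$, and it depends continuously on $m$ for uniform convergence. So $f(m):=F(\Gamma(m))$ is a Borel map $K\to G$. Cutting $\Gamma(m)$ at time $1-2^{-j}$ gives
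\begin{equation}\label{tail}
f(m)=f_j(m_{j+1},m_{j+2},\dots)\;g_j^{m_j}\cdots g_1^{m_1}
\end{equation}
for some function $f_j$.

Let $V$ be as in Lemma \ref{l:nss}, and let $W$ be an open neighbourhood of $1$ with $W^{-1}W\subset V$. Countably many translates $hW$ cover $G$. By Baire's theorem, one of the sets $f^{-1}(hW)$ is not meagre. Since it has the Baire property, it is comeagre in a basic open set \cite[Section 8]{Kec}, given by fixing the first entries $w=(w_1,\dots,w_i)$. Put $u:=g_i^{w_i}\cdots g_1^{w_1}$.

Let $j>i$ and $0\le l\le J_j$. Consider the two sequences
\[
m=(w,0,\dots,0,l,v)\qquad\text{and}\qquad m'=(w,0,\dots,0,0,v),
\]
which differ only in the $j$-th place. Each of them lies in $f^{-1}(hW)$ for a comeagre set of tails $v$. So for some $v$ both do, and \eqref{tail} gives
\[
u^{-1}g_j^{\,l}\,u=f(m')^{-1}f(m)\in V .
\]
Lemma \ref{l:nss} now yields $|u^{-1}g_ju|\le C/J_j$. Since $u$ does not depend on $j$, the sequence $J_j|g_j|$ is bounded. This contradicts \eqref{bad}.
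\end{proof}

\section{Construction of a continuous Connection}\label{s4}

In this section all paths are rectifiable. We only use straight paths, subpaths, concatenation and reversal. So everything holds equally for functors that are defined only on piecewise smooth paths.

A functor $F:\RP^1(U)\to\BG$ has \emph{small holonomy} if for every $\varepsilon>0$ there is $\delta>0$ such that $|F(\gamma)|\le\varepsilon\,\ell(\gamma)$ for all loops in $U$ of length at most $\delta$. This property is preserved by gauge transformations with relatively compact image.

\begin{theorem}\label{th:local}
Let $F$ be a functor on a ball around $x_0$ that has small holonomy in the radial gauge at $x_0$. Then on a smaller ball there is a gauge in which $F=F_A$ for a continuous 1-form $A$.
\end{theorem}

\subsection{A Lipschitz Gauge}

\begin{lemma}\label{l:lip}
Under the assumptions of Theorem \ref{th:local}, there are a ball $U$ around $x_0$, a map $g:U\to G$ with relatively compact image, and a constant $K$, such that $|F^g(\beta)|\le K\ell(\beta)$ for all paths $\beta$ in $U$.
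\end{lemma}

\begin{proof}
Choose $\delta$ such that $|F(\gamma)|\le\ell(\gamma)$ for loops of length at most $\delta$. Let $c\le\delta/2$ be small, and let $U$ have radius $r\le c/4$. For $x\in U$ and $h\in G$, put
\[
\rho(x,h):=\inf_\gamma\big(\ell(\gamma)+|F(\gamma)^{-1}h|\big),
\]
where $\gamma$ runs over the paths in $U$ from $x_0$ to $x$. This function is 1-Lipschitz in $h$. Composing with a path $\beta:x\to y$ or with its reverse shows that the weight $w:=\max(c-\rho,0)$ satisfies
\begin{equation}\label{weight}
|w(y,F(\beta)h)-w(x,h)|\le\ell(\beta).
\end{equation}

The straight path gives $\rho(x,h)\le r+|h|$. If $\ell(\gamma)\le c$, then closing $\gamma$ up radially gives $|F(\gamma)|\le\ell(\gamma)+r$. Hence $\rho(x,h)\ge\min(c,|h|-r)$. It follows that $w(x,\cdot)$ is supported in $\{|h|\le2c\}$, and that it is at least $c/2$ on $\{|h|\le c/4\}$. Using a left Haar measure, we can therefore form the matrix
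\[
\mu(x):=\frac{\int h\,w(x,h)\,\dd h}{\int w(x,h)\,\dd h}.
\]
It lies within $O(c)$ of $1$, and the denominator is bounded below independently of $x$. If $\ell(\beta)\le c$, then closing $\beta$ up radially gives $|F(\beta)|\le2c$. Substituting $F(\beta)h$ for $h$ in the integrals that define $\mu(y)$, and using \eqref{weight}, we find
\[
\mu(y)=F(\beta)\mu(x)+O(\ell(\beta)).
\]

Choose a linear complement of $\g$ in the matrix algebra. Every matrix near $1$ is uniquely of the form $h(1+\nu)$, with $h\in G$ near $1$ and $\nu$ small and in this complement. The map $\pi(h(1+\nu)):=h$ is smooth, and it commutes with left multiplication by elements of $G$ near $1$. So for small $c$ the map $s:=\pi\circ\mu$ satisfies $s(y)=F(\beta)s(x)+O(\ell(\beta))$. With $g:=s^{-1}$, this is the claim for paths of length at most $c$. Longer paths are cut into such pieces.
\end{proof}

\subsection{Cochains}

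In a Lipschitz gauge, $F$ can be described by additive data. Let $U$ be a ball.

\begin{definition}
A \emph{cochain} is a functor $a$ from $\RP^1(U)$ to the additive group $\g$ such that
\[
\|a\|:=\sup_\gamma|a(\gamma)|/\ell(\gamma)<\infty .
\]
We write $\omega_a(\delta)$ for the same supremum taken over loops of length at most $\delta$. We call $a$ a \emph{charge} if $\omega_a(\delta)\to0$ as $\delta\to0$.
\end{definition}

The name is borrowed from \cite{DMP}. A uniformly continuous 1-form $A$ defines a charge by integration, with $\|A\|=\sup|A|$. A Lipschitz map $\varphi:U\to\g$ defines the charge $\dd\varphi(\gamma):=\varphi(y)-\varphi(x)$, whose norm is the Lipschitz constant.

For a cochain $a$, the function $a_\gamma(\tau):=a(\gamma|_{[0,\tau]})$ is continuous and of bounded variation. Solving $\dd u=\dd a_\gamma\,u$ with $u(0)=1$ defines a functor $F_a(\gamma):=u(1)$. Conversely, suppose $|F(\gamma)|\le K\ell(\gamma)$ for all paths. Then $u(\tau):=F(\gamma|_{[0,\tau]})$ is continuous and of bounded variation, and $a(\gamma):=\int\dd u\,u^{-1}$ is a cochain with $\|a\|\le K$ and $F=F_a$.

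For short paths,
\[
F_a(\gamma)=1+a(\gamma)+O(\|a\|^2\ell(\gamma)^2).
\]
Hence $a$ is a charge if and only if $F_a$ has small holonomy.

If $g:U\to G$ is Lipschitz, then $F_a^g=F_{a^g}$, where
\[
a^g(\gamma)=\int\Ad_{g\circ\gamma}\,\dd a_\gamma+\int\dd(g\circ\gamma)\,(g\circ\gamma)^{-1}.
\]
So $a^g$ is a charge whenever $a$ is. For Lipschitz $\varphi:U\to\g$ with $\sup|\varphi|\le1$, this formula gives
\begin{equation}\label{quad}
\|a^{\exp(-\varphi)}-(a-\dd\varphi)\|\le C_1\,\sup|\varphi|\;\big(\|a\|+\|\dd\varphi\|\big),
\end{equation}
with $C_1$ depending only on $\g$.

\begin{lemma}\label{l:approx}
There is a constant $C_0$, depending only on $n$ and $\g$, with the following property. For every charge $b$ on a ball $U$ and every $\varepsilon>0$, there are a smooth 1-form $B$ on $\overline U$ and a Lipschitz map $\varphi:U\to\g$ vanishing at the centre, such that
\[
\|B\|\le C_0\|b\|,\qquad\|\dd\varphi\|\le C_0\|b\|,\qquad\|b-B-\dd\varphi\|\le\varepsilon .
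\]
\end{lemma}

This linear statement is proved in Appendix \ref{aB1}.

\subsection{Proof of Theorem \ref{th:local}}

By Lemma \ref{l:lip} we may assume that $F=F_a$ for a charge $a$ with $\|a\|\le K$, where $K>0$. We shrink the radius $R$ of the ball until
\[
C_0KR\le1\qquad\text{and}\qquad C_0C_1(3C_0+1)KR\le\tfrac14 .
\]
We construct charges $a_j$, gauge equivalent to $a$, and smooth forms $A_j$ on $\overline U$ such that
\[
\|a_j-A_j\|\le2^{-j}K\qquad\text{and}\qquad\|A_j\|\le2C_0K(1-2^{-j}).
\]

Start with $a_0=a$ and $A_0=0$. Given $a_j$ and $A_j$, apply Lemma \ref{l:approx} to the charge $a_j-A_j$ with $\varepsilon=2^{-j-2}K$. Call the results $B_j$ and $\varphi_j$, and put
\[
A_{j+1}:=A_j+B_j,\qquad a_{j+1}:=a_j^{\exp(-\varphi_j)}.
\]
The bound for $A_{j+1}$ holds because $\|B_j\|\le2^{-j}C_0K$. Further, $\sup|\varphi_j|\le2^{-j}C_0KR$ and $\|a_j\|+\|\dd\varphi_j\|\le(3C_0+1)K$. So \eqref{quad} gives
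\[
\|a_{j+1}-A_{j+1}\|\le2^{-j-2}K+C_1\cdot2^{-j}C_0KR\cdot(3C_0+1)K\le2^{-j-1}K .
\]

The forms $A_j$ converge uniformly to a continuous form $A$. The products $g_j:=\exp(-\varphi_{j-1})\cdots\exp(-\varphi_0)$ converge uniformly to a map $g$, since $\sum_j\sup|\varphi_j|<\infty$. We have $F^{g_j}=F_{a_j}$ and $\|a_j-A\|\to0$. By Gronwall's inequality, $F_{a_j}(\gamma)\to F_A(\gamma)$ for every $\gamma$. Hence $F^g=F_A$. \qed

\section{Higher Regularity}\label{s5}

We now use $(L_p)$ for $p>1$. The H\"older--Zygmund spaces $\Lambda^s$, $s\in\R$, are recalled in Appendix \ref{aA}.

\subsection{Commutators of Loops and Curvature}

Fix indices $i\ne j$ and $l$. Let $\lambda_0$ be the boundary of the unit square spanned by $e_i$ and $e_j$, based at $0$, and define recursively
\[
\lambda_{m+1}:=\lambda_m^{-1}\circ[e_l,0]\circ(\lambda_m+e_l)\circ[0,e_l].
\]
We call $\lambda_m$ a \emph{test loop of order $m$}. The endpoint of its lift to a free nilpotent group is an iterated commutator of $m+2$ elements. So $\lambda_m$ is closed in $N^{m+1}$.

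Consequently, for a smooth 1-form $T$,
\begin{equation}\label{smoothT}
F_T(x+r\lambda_m)=1+O(r^{m+2})\qquad\text{and}\qquad\int_{x+r\lambda_m}T=O(r^{m+2}),
\end{equation}
with constants controlled by the $C^{m+1}$ norm of $T$. To see this, expand $F_T$ in iterated integrals, and expand $T$ in its Taylor series at $x$. The coefficient of $r^\nu$ is a linear combination of $\nu$-fold iterated integrals of the coordinates along $\lambda_m$. These vanish for $1\le\nu\le m+1$.

\begin{lemma}\label{l:curv}
Let $0\le s<t\le s+1$, let $m\ge t$, and let $A$ be of class $C^s$. Suppose that
\[
F_A(x+r\lambda)=1+O(r^{t+1})\qquad(r\to0),
\]
locally uniformly in $x$, for all test loops $\lambda$ of order $m$. Then $\dd A$ is locally in $\Lambda^{t-1}$.
\end{lemma}

\begin{proof}
Let $\gamma=x+r\lambda$. Write $A=T+E$, where $T$ is the Taylor polynomial of degree $\lfloor s\rfloor$ at $x$, so that $E=O(r^s)$ along $\gamma$. In the expansion of $F_A-F_T$ in iterated integrals, every term contains a factor $E$, and all terms except $\int E$ contain a second factor. Therefore
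\[
F_A(\gamma)-F_T(\gamma)=\int_\gamma E+O(r^{s+2}).
\]
With \eqref{smoothT} and the hypothesis, this gives $\int_\gamma A=O(r^{t+1})$.

Let $\chi$ be a smooth cutoff function, and write
\[
\chi A=\chi(x)A+(\chi-\chi(x))T+(\chi-\chi(x))E .
\]
The integrals of the three terms over $\gamma$ are $O(r^{t+1})$, $O(r^{m+2})$ and $O(r^{s+2})$. So $\int_\gamma\chi A=O(r^{t+1})$, uniformly in $x\in\R^n$.

Let $\kappa$ be the $(i,j)$-component of the distribution $\dd(\chi A)$. By Stokes' theorem, the integral of $\chi A$ over $x+r\lambda_0$ is $r^2$ times the average of $\kappa$ over a square. Passing from $\lambda_m$ to $\lambda_{m+1}$ takes a difference with step $re_l$. Hence
\[
\int_{x+r\lambda}\chi A=r^2\big(\mu_l(rD)\kappa\big)(x),\qquad
\mu_l(\xi):=(e^{\mathrm i\xi_l}-1)^m\;\frac{e^{\mathrm i\xi_i}-1}{\mathrm i\xi_i}\;\frac{e^{\mathrm i\xi_j}-1}{\mathrm i\xi_j},
\]
where $\mu_l(rD)$ is the Fourier multiplier with symbol $\mu_l(r\xi)$.

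The functions $\mu_1,\dots,\mu_n$ have no common zero on the annulus $\frac12\le|\xi|\le2$. So a Littlewood--Paley function $\psi$ supported there can be written as $\psi=\sum_l\nu_l\mu_l$, with smooth and compactly supported $\nu_l$. The operators $\nu_l(rD)$ are bounded on $L^\infty$, uniformly in $r$. Thus $\|\psi(rD)\kappa\|_\infty=O(r^{t-1})$, which means that $\kappa\in\Lambda^{t-1}$.
\end{proof}

\subsection{The Coulomb Gauge}

\begin{lemma}\label{l:coulomb}
Let $A$ be continuous near $x_0$, with $\dd A$ locally in $\Lambda^{t-1}$ for some $0<t<1$. Then near $x_0$ there is a map $g$ of class $C^1$ such that $A^g$ is of class $C^t$ and $\dd^*A^g=0$.
\end{lemma}

The proof is given in Appendix \ref{aB2}.

\begin{proposition}\label{p:reg}
Let $I$ be an interval $(1,q)$ or $(1,q]$. Let $F$ be a functor on the rectifiable, or on the piecewise smooth, paths in a coordinate ball. Suppose that on these paths $F$ satisfies $(L_p)$ at every point, for every $p\in I$. Then near each point there is a gauge in which $F=F_A$, where $A$ is of class $C^{p-1}$ for every non-integer $p\in I$.
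\end{proposition}

\begin{proof}
Take $p\in I$ with $p<2$. Then every loop is closed, and $\|\gamma\|_p\le\ell(\gamma)$. So $(L_p)$ at $x_0$ implies that $F$ has small holonomy near $x_0$. By Theorem \ref{th:local}, we have $F=F_A$ near $x_0$, with $A$ continuous.

In any such gauge, the radial gauge at a point $z$ differs from the given one by the continuous map $x\mapsto F_A([z,x])^{-1}$, up to a constant. Hence, for every $p\in I$ and every test loop $\lambda$ of order $m\ge p$, the conditions $(L_p)$ give
\begin{equation}\label{testp}
F_A(x+r\lambda)=1+O(r^p),
\end{equation}
locally uniformly in $x$.

Apply Lemma \ref{l:curv} with $s=0$ and some $t\in(0,1)$ with $t+1\in I$, and then apply Lemma \ref{l:coulomb}. We obtain a gauge near $x_0$ in which $A$ is of class $C^t$ and $\dd^*A=0$. We keep this gauge, in which \eqref{testp} still holds.

Suppose that $A$ is known to be of class $C^s$. Let $t$ be a non-integer with $s<t\le s+1$ and $t+1\in I$. By \eqref{testp} and Lemma \ref{l:curv}, $\dd A$ is locally in $\Lambda^{t-1}$. So $\Delta A=\dd^*\dd A$ is locally in $\Lambda^{t-2}$, and $A$ is of class $C^t$ by elliptic regularity. Finitely many such steps reach any given non-integer $t$ with $t+1\in I$.
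\end{proof}

\subsection{Return to rough Paths}

So far we have identified $F$ only on rectifiable paths. We do not know yet that $F$ is continuous, so we cannot pass to rough paths by approximation.

\begin{proposition}\label{p:rough}
Let $U\subset\R^n$ be open, let $A$ be of class $C^{<q-1}$ on $U$, and let $F:\RP^{<q}(U)\to\BG$ be a measurable functor that agrees with $F_A$ on rectifiable paths. Then $F=F_A$.
\end{proposition}

\begin{proof}
Let $X$ be a $p$-rough path, and choose $p<p'<q$. Write $X_{\tau\tau'}$ for its restriction to $[\tau,\tau']$, and put $\theta(\tau,\tau'):=\|X_{\tau\tau'}\|_p^p$.

By (R1) and (R2), for $\tau'$ close to $\tau$ there is a rectifiable path $\sigma$ in $U$, of length $O(\theta^{1/p})$, with the same starting point and the same increment in $N^{\lfloor p'\rfloor}$ as $X_{\tau\tau'}$. Then $Z:=\sigma^{-1}\circ X_{\tau\tau'}$ is a closed $p'$-rough path with $\|Z\|_{p'}=O(\theta^{1/p})$.

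Both $F$ and $F_A$ satisfy $(L_{p'})$ everywhere, by Proposition \ref{p:meas}. Their radial gauges differ from the given gauge by continuous maps, and the image of $X$ is compact. Since $F(\sigma)=F_A(\sigma)$, we obtain
\[
|F_A(X_{\tau\tau'})^{-1}F(X_{\tau\tau'})|=|F_A(Z)^{-1}F(Z)|\le C\,\theta(\tau,\tau')^{p'/p}
\]
for all sufficiently short intervals.

Put $u(\tau):=F_A(X_{0\tau})^{-1}F(X_{0\tau})$. Then $u(\tau')u(\tau)^{-1}$ is the conjugate of the element just estimated by $F_A(X_{0\tau})^{-1}$, which stays in a compact set. So for every fine partition,
\[
|u(1)|\le C'\sum_i\theta(\tau_{i-1},\tau_i)^{p'/p}.
\]
Since $\theta$ is continuous and superadditive and $p'/p>1$, the right hand side tends to zero with the mesh.
\end{proof}

\section{Functors and Bundles with Connection}\label{s6}

We can now prove the results announced in the introduction.

\begin{theorem}\label{th:cont}
For every manifold $M$ and every Lie group $G$, the functor \eqref{tra0},
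\[
\Bun_G^0(M)\to\Funct^{\mathrm{cont}}(\RP^1(M),\Tor),
\]
is an equivalence of categories.
\end{theorem}

\begin{theorem}\label{th:meas}
For every manifold $M$, every Lie group $G$ and every $1<q\le\infty$, the functor \eqref{traq},
\[
\Bun_G^{<q-1}(M)\to\Funct^{\mathrm{meas}}(\RP^{<q}(M),\Tor),
\]
is an equivalence of categories. In particular, every measurable functor on $\RP^{<\infty}(M)$ is the parallel transport of a smooth connection on a smooth principal $G$-bundle.
\end{theorem}

\begin{proof}[Proof of both theorems]
Faithfulness is clear. A natural transformation between the parallel transports of two connections is a fibrewise map of torsors. In local trivializations it is a map $g$ with $F_{A'}=F_A^g$. By Lemma \ref{l:gauge}, it has the required regularity and preserves the connections. So both functors are full.

Now let $F$ be an object on the right hand side. We claim that $M$ is covered by open sets $U_\alpha$ with gauges $e^\alpha$ in which $F=F_{A_\alpha}$, for forms $A_\alpha$ of the required class. In the situation of Theorem \ref{th:cont}, this follows from Proposition \ref{p:cont} with $p=1$ and Theorem \ref{th:local}. In the situation of Theorem \ref{th:meas}, it follows from Propositions \ref{p:meas}, \ref{p:reg} and \ref{p:rough}.

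Put $P:=\bigsqcup_{x\in M}F(x)$. The gauges $e^\alpha$ are local sections of this set. By Lemma \ref{l:gauge}, their transition functions are of class $C^1$, respectively $C^{<q}$, and transform the forms $A_\alpha$ into each other. So $P$ is a principal bundle with connection. Its parallel transport is $F$, since every path is a finite concatenation of paths in the sets $U_\alpha$.
\end{proof}

There is also a statement that involves only the groupoid $\mathcal{P}_1(M)$ of \cite{SW}. A functor on it has well-defined values on piecewise smooth paths, obtained by inserting sitting instants. We recall that the transport functors $\mathcal{P}_1(M)\to\Tor$ with $\BG$-structure are, up to isomorphism, exactly the parallel transports of smooth connections \cite[Theorem 5.4]{SW}.

\begin{corollary}\label{co:thin}
A functor $F:\mathcal{P}_1(M)\to\Tor$ is a transport functor with $\BG$-structure if and only if, for every $p\ge1$, its holonomy is continuous under $p$-convergence of piecewise smooth loops at a fixed point in a chart.
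\end{corollary}

\begin{proof}
The condition is necessary by (R3). Conversely, the proof of Proposition \ref{p:cont}, applied to piecewise smooth paths, uses only such paths. So $(L_p)$ holds on them for all $p$. Proposition \ref{p:reg} provides local gauges with smooth forms, and these glue as above.
\end{proof}

\section{Examples}\label{s7}

\subsection{Holonomy Maps and generalized Connections}

On a connected manifold, a functor is determined up to isomorphism by its holonomy at one point. Theorem \ref{th:meas} therefore gives a version of the theorems of \cite{Bar,CP} without a smoothness axiom: the isomorphism classes of smooth bundles with connection correspond to the conjugacy classes of measurable homomorphisms from the group of based rough loops to $G$.

Likewise, a generalized connection in the sense of \cite[Section 5.4]{SW}, that is, an arbitrary functor $\mathcal{P}_1(M)\to\BG$, is isomorphic to a smooth one if and only if it extends measurably to rough paths. The extension is then unique, by Proposition \ref{p:rough}.

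Measurability cannot be omitted, since one can compose an $\R$-valued holonomy with a discontinuous automorphism of $\R$. Such examples need the axiom of choice. Indeed, it is consistent with ZF and dependent choice that all subsets of Polish spaces have the Baire property \cite{She}.

\subsection{Direction-dependent Functors}

The functor \eqref{finsler} is defined on all rectifiable paths in the plane, using the parameterization by arc length. Direction-dependent holonomies of this kind were considered by Lewandowski \cite{Lew}. The functor is measurable, because it is the pointwise limit of its values on inscribed polygons. On the triangle with vertices $(0,0)$, $(r,0)$, $(r,r)$ its value is $r/2$, whereas a continuous connection has holonomy $o(r)$ there.

So Theorem \ref{th:meas} has no analogue on $\RP^1(M)$, and in Theorem \ref{th:cont} the topology cannot be replaced by the $C^1$ topology. By Proposition \ref{p:meas}, this functor has no measurable extension to paths of finite $p$-variation for any $p>1$.

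\subsection{The Limits of Path Integration}

Rough path theory defines parallel transport along $p$-rough paths for connections of class $C^t$ with $t>p-1$. The exponent $p-1$ cannot be lowered by any other construction.

\begin{corollary}
Let $p>1$ be a non-integer. If the parallel transport of a continuous connection extends to a measurable functor on $\RP^p(M)$, then the connection is of class $C^{p-1}$ in suitable local trivializations.
\end{corollary}

\begin{proof}
Combine Proposition \ref{p:meas}, Proposition \ref{p:reg} with $I=(1,p]$, and Lemma \ref{l:gauge}.
\end{proof}

The proof of Proposition \ref{p:meas} does not use that $k=\lfloor p\rfloor$. It applies with $k=1$ to ordinary paths of finite $p$-variation, for any $p$. A circle of radius $r$ encloses the area $\pi r^2$, which is not $O(r^p)$ when $p>2$. Hence for $p>2$ there is no measurable real-valued functor on plane paths of finite $p$-variation that gives the enclosed area on smooth loops. This complements Lyons's theorem on the non-existence of continuous path integrals \cite{Ly1}.

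Finally, consider a functor on all continuous paths whose holonomy is Borel on compact continuous families of loops. Suppose there were loops $X^j$ within $2^{-j}$ of $x_0$ with $g_j:=F(X^j)\ne1$. We could then run the proof of Proposition \ref{p:meas} with any $J_j\ge1$ such that $J_j|g_j|\to\infty$, and reach a contradiction. So all loops near each point have trivial holonomy. Subdividing homotopies shows that the functor factors through the fundamental groupoid, that is, it is a flat bundle.

\section{Generalizations and further Topics}\label{s8}

\subsection{Critical Exponents}

Theorem \ref{th:meas} concerns the open ranges $p<q$. On a single groupoid $\RP^p(M)$ with non-integer $p>1$, we have shown that the class $C^{p-1}$ is necessary, while $C^{p-1+\varepsilon}$ is known to be sufficient. We have not determined the exact class. Nor have we determined the measurable functors on $\RP^p(M)$ that are trivial on all less rough paths.

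\subsection{Higher Transport and larger Groups}

All our results concern transport along curves. It is natural to ask whether the smoothness axiom for transport $n$-functors \cite[Section 7.1]{SW} can be removed in the same way. We leave this open. We also leave open the case of infinite-dimensional structure groups. Finite dimensionality enters through the Haar measure in Lemma \ref{l:lip}, and through the use of a basis of $\g$ in Lemma \ref{l:approx}.

\appendix

\section{More Background}\label{aA}

We use the following facts about rough paths \cite{Ly2}, all contained in \cite[Chapters 5 and 7--10]{FV}.

\begin{itemize}
\item[(R1)] The lift of a rectifiable path satisfies $\|\gamma\|_p\le\ell(\gamma)$. For $p<p'$, every $p$-rough path extends uniquely to a $p'$-rough path, with $\|X\|_{p'}\le C\|X\|_p$. This extension respects restriction, concatenation, reversal and convergence. The function $\|X|_{[\tau,\tau']}\|_p^p$ of $(\tau,\tau')$ is continuous and superadditive.
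\item[(R2)] Every $z\in N^k$ is the endpoint of the lift of a rectifiable path of length $\mathrm{dist}(1,z)$. Every $p$-rough path is the $p$-limit of lifts of rectifiable paths.
\item[(R3)] Let $A$ be a 1-form of class $C^t$ with $t>p-1$. The integral $\int A(\dd X)$, as a rough path, extends from rectifiable to $p$-rough paths continuously under $p$-convergence. So do the solutions of differential equations with smooth bounded vector fields with bounded derivatives.
\end{itemize}

To obtain $F_A$ from (R3), one first integrates $A$ and then solves the equation given by the right-invariant vector fields on $G$. By invariance, this can be done on short intervals in a fixed chart around $1$. Applied to the differential of a smooth map, (R3) defines the action of smooth maps on rough paths. Identities such as gauge covariance pass from rectifiable to rough paths by (R2).

Let $\psi$ be a Littlewood--Paley function supported in $\frac12\le|\xi|\le2$. A compactly supported distribution $\kappa$ lies in $\Lambda^s=B^s_{\infty,\infty}$ if $\|\psi(rD)\kappa\|_\infty=O(r^s)$ for $r=2^{-\nu}\to0$. We use the following facts on $\R^n$ and on the torus; see \cite[Chapter 2]{BCD} and \cite[Chapter 13]{Tay}.

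\begin{itemize}
\item[(Z1)] For non-integer $t>0$ we have $\Lambda^t=C^t$. For $s\le0$ we have $C^0\subset\Lambda^s$.
\item[(Z2)] For $0<t<1$, multiplication $C^1\times\Lambda^{t-1}\to\Lambda^{t-1}$ is bounded.
\item[(Z3)] Classical pseudodifferential operators of order $m$ map $\Lambda^s$ boundedly to $\Lambda^{s-m}$. In particular, if $\Delta u$ is locally in $\Lambda^{s-2}$, then $u$ is locally in $\Lambda^s$.
\end{itemize}

\section{Postponed Proofs}

\subsection{Proof of Lemma \ref{l:approx}}\label{aB1}

We may assume $0<\varepsilon\le\|b\|$. All implied constants depend only on $n$ and $\g$. Let $\delta$ be smaller than the radius of $U$, and put $\omega:=\omega_b(8\delta)$.

Choose points $x_i\in U$ and a finite smooth partition of unity $(\chi_i)$ on $\overline U$, such that $\chi_i$ is supported within distance $\delta$ of $x_i$, $|\dd\chi_i|=O(1/\delta)$, and each point lies in $O(1)$ supports. Following Whitney \cite{Whi}, define
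\[
B:=\sum_{i,j}b([x_i,x_j])\,\chi_i\,\dd\chi_j,\qquad
\varphi_0(x):=\sum_i\chi_i(x)\,b([x_i,x]).
\]
Only pairs with $|x_i-x_j|\le2\delta$ contribute to $B$, so $\|B\|=O(\|b\|)$.

We first show that the cochain $c:=b-B$ satisfies
\begin{equation}\label{loopc}
|c(\gamma)|\le C\omega\,\ell(\gamma)\qquad\text{for all loops }\gamma .
\end{equation}
Fix $z\in U$, and put $f(x):=b([z,x])$ and $\bar f:=\sum_jf(x_j)\chi_j$. We work within distance $\delta$ of $z$. There all relevant triangles with vertex $z$ have length at most $8\delta$, so that
\[
b([x_i,x_j])=f(x_j)-f(x_i)+O(\omega\delta),\qquad b([x_i,x])=f(x)-f(x_i)+O(\omega\delta).
\]
Since $\sum\chi_i=1$ and $\sum\dd\chi_j=0$, it follows that
\[
B=\dd\bar f+O(\omega),\qquad\varphi_0=f-\bar f+O(\omega\delta).
\]

For a loop at $z$ of length at most $\delta$, the first of these equations gives \eqref{loopc}. For a path $\beta:z\to y$ of length at most $\delta$, we have $b(\beta)=f(y)-f(z)+O(\omega\delta)$, and therefore
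\[
c(\beta)=\varphi_0(y)-\varphi_0(z)+O(\omega\delta).
\]
A loop of length $\ell\ge\delta$ is a concatenation of at most $2\ell/\delta$ such paths, and the terms $\varphi_0$ cancel in the sum. This proves \eqref{loopc}.

Now let $c^\alpha$ be the components of $c$ in an orthonormal basis of $\g$. With the constant from \eqref{loopc}, put
\[
\varphi^\alpha(x):=\inf_\gamma\big(c^\alpha(\gamma)+C\omega\,\ell(\gamma)\big),
\]
where $\gamma$ runs over the paths from the centre to $x$. Closing up $\gamma$ by a straight path and using \eqref{loopc} shows that the infimum is finite, and that it vanishes at the centre. For $\beta:x\to y$ we have
\[
\varphi^\alpha(y)\le\varphi^\alpha(x)+c^\alpha(\beta)+C\omega\,\ell(\beta).
\]
Together with the same inequality for $\beta^{-1}$, this gives $\|c-\dd\varphi\|=O(\omega)$. Since $b$ is a charge, this is at most $\varepsilon$ for small $\delta$. Finally, $\|\dd\varphi\|\le\|b\|+\|B\|+\varepsilon=O(\|b\|)$. \qed

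\subsection{Proof of Lemma \ref{l:coulomb}}\label{aB2}

On a flat torus, let $E$ be the Banach space of continuous $\g$-valued 1-forms $A$ with $\dd A\in\Lambda^{t-1}$. Let $Y$ be the Banach space of $\g$-valued $C^1$ functions with mean zero.

The Hodge decomposition writes $A\in E$ as $A_0+\dd\varphi$. Here $A_0$ is the sum of a constant form and $\dd^*\Delta^{-1}\dd A$. So $\dd^*A_0=0$, and $A_0$ is of class $C^t$ by (Z1) and (Z3). Hence $\dd\varphi=A-A_0$ is continuous, and $\Pi(A):=\varphi$ defines a bounded linear map $\Pi:E\to Y$ with $\Pi(\dd\varphi)=\varphi$.

For $f$ of class $C^1$ we have $\dd(fA)=f\,\dd A+\dd f\wedge A$, as one sees by approximating $f$ with smooth functions. By (Z1) and (Z2), the matrix-valued version of $E$ is therefore a Banach module over the algebra of $C^1$ functions. It contains their differentials. Consequently,
\[
E\times Y\to Y:\quad(A,\varphi)\mapsto\Pi\big(A^{\exp\varphi}\big)=\Pi\big(e^\varphi Ae^{-\varphi}+(\dd e^\varphi)e^{-\varphi}\big)
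\]
is smooth near $(0,0)$, and its derivative in $\varphi$ at this point is the identity. By the implicit function theorem, for every sufficiently small $A\in E$ there is $g=\exp\varphi$ with $\Pi(A^g)=0$. Then $A^g$ is of class $C^t$ and $\dd^*A^g=0$.

It remains to reduce the lemma to this case. Let $x_0=0$, and let $\chi$ be a cutoff function with small support that equals $1$ near $0$. Regard $\chi A$ as an element of $E$, and write $\chi A=A_0+\dd\varphi$. With $m_r(y):=ry$, put
\[
A_r:=\chi\,m_r^*A_0+\dd\big(\chi\cdot(\varphi\circ m_r-\varphi(0))\big).
\]
The first term has $C^t$ norm $O(r)$. The second is exact and has supremum norm $O(r)$. So $A_r\to0$ in $E$ as $r\to0$. Near $0$ we have $A_r=m_r^*A$. We apply the previous paragraph to $A_r$ for small $r$, and undo the dilation, which preserves the equation $\dd^*A=0$. \qed

\section*{Table of Notations}
\addcontentsline{toc}{section}{Table of Notations}

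\begin{tabular}{@{}lll@{}}
$N^k$ & free nilpotent group of step $k$ over $\R^n$ & Section \ref{s2}\\
$\|X\|_p$, $\ell(\gamma)$ & $p$-variation and length & Section \ref{s2}\\
$\RP^p(M)$, $\RP^{<q}(M)$ & groupoids of rough paths & Section \ref{s2}\\
$F^g$, $A^g$, $a^g$ & gauge transforms & Sections \ref{s2}, \ref{s4}\\
$F_A$, $F_a$ & transport of a 1-form, of a cochain & Sections \ref{s2}, \ref{s4}\\
$\Bun_G^0(M)$, $\Bun_G^{<s}(M)$ & bundles with connection of class $C^0$, $C^{<s}$ & Section \ref{s2}\\
$(L_p)$ & the estimate for small closed paths & Section \ref{s3}\\
$\|a\|$, $\omega_a$ & norm and loop modulus of a cochain & Section \ref{s4}\\
$\lambda_m$ & test loop of order $m$ & Section \ref{s5}\\
$\Lambda^s$ & H\"older--Zygmund space & Appendix \ref{aA}
\end{tabular}

\end{document}
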